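\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{On spherically complete ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Hahn's theorem every ordered abelian group embeds in a spherically complete ordered group. We show that this fails for non-abelian groups: there is a finitely generated soluble ordered group which does not embed in a spherically complete one, even as an abstract group. We also extend Hahn's theorem to all nilpotent ordered groups.
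\end{abstract}

\section{Introduction}

An ordered group is a group with a total order that is invariant under multiplication on both sides. Its Archimedean classes turn it into an ultrametric space, and to each class belongs a subgroup of $\R$, called a component. Hans Hahn (\cite{Hah:07}, see also \cite{Con:53}) proved that every ordered abelian group embeds in a lexicographic product of copies of $\R$. Such a product has two characteristic features. All its components are equal to $\R$, and it is \emph{spherically complete}, which means that every chain of balls has a common point. We call any ordered group with these two features a \emph{Hahn group}.

Extensions and completions of non-abelian ordered groups were investigated by Conrad (\cite{Con:55}, \cite{Con:59}) and Holland (\cite{Hol:63}). A Cauchy completion always exists (\cite{Ban:57}). Holland and McCleary (\cite{Hol-McC:69}) obtained a non-abelian analogue of Hahn's theorem, in which the target is a wreath product of ordered permutation groups and in general no longer a totally ordered group. More recently Bagayoko asked for a non-commutative Hahn theorem for a class of groups of growth rates (\cite{Bag:24a}), and reduced the solvability of certain equations over valued groups to the existence of divisible spherically complete extensions (\cite{Bag:24b}).

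The closest earlier result is due to Bludov (\cite{Blu:05}), who answered a question of B.~H.~Neumann by constructing ordered groups that lie in no divisible orderable group. Hahn groups are divisible (Corollary~\ref{cor:div}), so his groups lie in no Hahn group. A spherically complete group, however, need not be divisible, as $\Z$ shows. Moreover any given chain of balls acquires a common point in a suitable extension (Remark~\ref{rem:sat}).

Our purpose is to decide whether every ordered group has a spherically complete extension, with no restriction on the new classes or components. To our knowledge this has not been settled before. We use one tool for each direction. The first shows that spherical completeness forces certain roots to exist, whatever the components are. The second builds a spherically complete extension out of new orders on quotient groups. They lead to the following answer.

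\bigskip
{\em There is a finitely generated soluble ordered group which is not isomorphic to a subgroup of any spherically complete ordered group. On the other hand, every nilpotent ordered group embeds, together with its order, in a nilpotent Hahn group.}

\bigskip
The full statements are Theorems~\ref{thm:no} and~\ref{thm:yes} in Section~\ref{section:results}. There we also order the free group of rank two so that it has no spherically complete extension. The negative result may be compared with the theorem of Kuhlmann, Kuhlmann and Shelah (\cite{KKS:97}) that non-Archimedean power series fields carry no exponential, although the obstruction here is a finite system of group relations.

\section{Tools for spherical completeness}

Section~\ref{section:classes} fixes the notation. The tool for the negative results is developed in Section~\ref{section:roots} and the one for the positive results in Section~\ref{section:quot}.

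\subsection{Archimedean classes of ordered groups}\label{section:classes}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. An \emph{extension} of an ordered group $G$ is an ordered group which contains $G$ and induces the given order on it.

Let $H$ be an ordered group. Its convex subgroups form a chain. Two elements lie in the same \emph{Archimedean class} if they generate the same convex subgroup. We denote the class of $x$ by $\|x\|$, order the classes by inclusion of these subgroups, and put $\|1\|=0$. The set of non-zero classes is $\Gamma(H)$. For $\gamma\in\Gamma(H)$ let
$$H^\gamma=\{x\in H : \|x\|\leq\gamma\},\qquad H_\gamma=\{x\in H : \|x\|<\gamma\}.$$
The \emph{balls} of $H$ are the cosets $xH^\gamma$, and $H$ is \emph{spherically complete} if every non-empty chain of balls has non-empty intersection.

The group $H$ acts on the classes by $\|x\|^y=\|x^y\|$, preserving their order. Let $S_\gamma$ be the stabilizer of $\gamma$. It contains $H^\gamma$ and $H_\gamma$ as convex normal subgroups. The \emph{component} of $\gamma$ is $A_\gamma=H^\gamma/H_\gamma$. The following facts are standard, see~\cite{Fuc:63} or~\cite{Kok-Kop:74}.

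\begin{lemma}\label{lem:basic}
Let $H$ be an ordered group, $x,y\in H$ and $n\geq 1$.
\begin{itemize}
\item[(a)] One has $\|x^{-1}\|=\|x\|$ and $\|xy\|\leq\max(\|x\|,\|y\|)$. Equality holds if $\|x\|\neq\|y\|$, and also if $x$ and $y$ have the same sign.
\item[(b)] Each component is order-isomorphic to a subgroup of $\R$. Every order-preserving injective homomorphism between non-zero subgroups of $\R$ is multiplication by a positive real number.
\item[(c)] If $x^n$ normalizes a convex subgroup, then so does $x$. In particular $x^n\in S_\gamma$ implies $x\in S_\gamma$.
\item[(d)] If $x^n=y^n$ then $x=y$. If $x^n$ commutes with $y$, then so does $x$.
\end{itemize}
\end{lemma}

We identify each $A_\gamma$ with a subgroup of $\R$. By (b), the group $S_\gamma$ acts on $A_\gamma$ through a homomorphism $\chi:S_\gamma\to\R_{>0}$, which is trivial on $H^\gamma$.

\begin{lemma}\label{lem:asc}
A group with a continuous well-ordered ascending central series $(L_\alpha)$, all of whose factors are identified with $\R$, is a Hahn group for the lexicographic order.
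\end{lemma}
\proof
An element $x\neq1$ lies in $L_{\alpha+1}\setminus L_\alpha$ for a unique $\alpha$, and it is positive if its image in $L_{\alpha+1}/L_\alpha=\R$ is positive. The components are the factors of the series. The classes are well-ordered, so every non-empty chain of balls has a smallest member.
\qed

\begin{remark}\label{rem:sat} \em
It matters that chains of all lengths are allowed. If $yH^\beta$ is properly contained in $xH^\gamma$, and $g>1$ has class $\gamma$, then the interval $[yg^{-1},yg]$ lies between these two balls. Hence, for any infinite cardinal $\kappa$, a $\kappa$-saturated elementary extension of an ordered group contains a common point for each of its chains of fewer than $\kappa$ balls.
\end{remark}

\subsection{Roots and spherical completeness}\label{section:roots}

Throughout this section $H$ is a spherically complete ordered group and $n\geq2$. We first show that every element has a nearest $n$-th power. Obtaining a nearest point from a chain of balls is a familiar device, see~\cite{Kuh:10} for maps between ultrametric spaces and~\cite[\S 2.2]{MSSS:13} for subgroups of non-abelian ultrametric groups. The additional difficulty here is that conjugation moves the classes.

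\begin{lemma}\label{lem:power}
For all $x,y\in H$ one has $\|x^{-n}y^n\|=\max_{0\leq i<n}\|x^{-1}y\|^{x^i}$.
\end{lemma}
\proof
With $e=x^{-1}y$ we have $x^{-n}y^n=e^{x^{n-1}}\cdots e^xe$. All factors have the same sign, so Lemma~\ref{lem:basic}(a) applies.
\qed

\begin{prop}\label{prop:best}
For each $g\in H$ the set $\{\|x^{-n}g\| : x\in H\}$ has a least element.
\end{prop}
\proof
Put $\rho(x)=\|x^{-n}g\|$ and suppose that $\rho$ has no minimum. In particular $\rho$ is never $0$. We will use the identity
\begin{equation}\label{eq:diff}
x^{-n}y^n=(x^{-n}g)(y^{-n}g)^{-1}.
\end{equation}
If $\rho(y)\leq\rho(x)$, then Lemma~\ref{lem:power} and~(\ref{eq:diff}) give $\|x^{-1}y\|\leq\|x^{-n}y^n\|\leq\rho(x)$. So the balls $xH^{\rho(x)}$, for $x\in H$, form a chain. Let $h$ be a common point, and put $\gamma=\rho(h)$.

The class $\gamma^{g^{-1}}=\rho(h^{g^{-1}})$ is also a value of $\rho$. We can therefore choose $y$ with
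$$\rho(y)<\min(\gamma,\gamma^{g^{-1}}).$$
By~(\ref{eq:diff}) we have $\|h^{-n}y^n\|=\gamma$. By Lemma~\ref{lem:power} it follows that $\|h^{-1}y\|=\gamma^{h^{-i}}$ for some $i$ with $0\leq i<n$.

The sequence $\gamma,\gamma^{h^{-1}},\gamma^{h^{-2}},\dots$ is monotone, because $h^{-1}$ preserves the order of the classes. Moreover $h^{-n}=(h^{-n}g)g^{-1}$, and $h^{-n}g$ fixes its own class $\gamma$. Hence $\gamma^{h^{-n}}=\gamma^{g^{-1}}$, and
$$\|h^{-1}y\|\geq\min(\gamma,\gamma^{g^{-1}})>\rho(y).$$
This is impossible, since $h\in yH^{\rho(y)}$.
\qed

We denote this least element by $\delta_n(g)$. It is $0$ exactly when $g$ is an $n$-th power, and
\begin{equation}\label{eq:equiv}
\delta_n(g^y)=\delta_n(g)^y\quad\mbox{for all } g,y\in H.
\end{equation}

To describe what happens when $\delta_n(g)\neq0$ we enlarge a single component. For $\gamma\in\Gamma(H)$ let $Q_\gamma=S_\gamma/H_\gamma$. This ordered group acts on $\R$ through $\chi$, and the pairs $(a,-a)$ with $a\in A_\gamma$ form a normal subgroup of $Q_\gamma\ltimes\R$. Let $Q_\gamma^\sharp$ be the quotient, and write $\<\eps\>$ for the element of it given by $\eps\in\R$. Both $Q_\gamma$ and $\R$ embed in $Q_\gamma^\sharp$, and
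$$Q_\gamma\cap\R=A_\gamma,\qquad Q_\gamma^\sharp/\R=S_\gamma/H^\gamma,\qquad \<\eps\>^x=\<\chi(x)\eps\>\quad(x\in Q_\gamma).$$
As $\chi$ is positive, $Q_\gamma^\sharp$ is an ordered group for the lexicographic order. So Lemma~\ref{lem:basic}(d) holds in it.

\begin{lemma}\label{lem:sharp}
Suppose that $\gamma=\delta_n(g)\neq0$. Then $g\in S_\gamma$, and the image of $g$ in $Q_\gamma^\sharp$ has an $n$-th root $x\<\eps\>$ with $x\in Q_\gamma$ such that, for $r=\chi(x)$,
$$\eps\notin A_\gamma\quad\mbox{and}\quad(1+r+\dots+r^{n-1})\eps\in A_\gamma.$$
\end{lemma}
\proof
Equation~(\ref{eq:equiv}) with $y=g$ shows that $g\in S_\gamma$. Choose $x\in H$ with $\|x^{-n}g\|=\gamma$. Then $x^n\in gH^\gamma\subseteq S_\gamma$, so $x\in S_\gamma$. In $Q_\gamma$ we can write $g=x^n\<a\>$ with $a\in A_\gamma$. Since
$$(x\<\eps\>)^n=x^n\<(1+r+\dots+r^{n-1})\eps\>,$$
the choice $\eps=a/(1+r+\dots+r^{n-1})$ gives a root. If $\eps$ were in $A_\gamma$, this root would lie in $Q_\gamma$. A lift $y\in S_\gamma$ of it would satisfy $\|y^{-n}g\|<\gamma$, against the minimality of $\gamma$.
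\qed

\begin{cor}\label{cor:div}
Every Hahn group is divisible.
\end{cor}
\proof
If all components are $\R$, then Lemma~\ref{lem:sharp} excludes $\delta_n(g)\neq0$.
\qed

For nearly abelian valued groups a result of this kind, covering more general equations, is~\cite[Thm.~2]{Bag:24b}. Our next goal is to produce roots without any assumption on the components.

From now on $n=3$ and $\delta=\delta_3$. Let $C$ be a convex subgroup of $H$ and $N$ its normalizer, so that $N/C$ is an ordered group. The main case is $C=1$; the general case is only needed for free groups. We call $m\in N$ a \emph{non-cube} if $mC$ is not a cube in $N/C$.

\begin{lemma}\label{lem:inv}
Let $m$ be a non-cube and $\gamma=\delta(m)$.
\begin{itemize}
\item[(a)] One has $\gamma\neq0$, $C\subseteq H_\gamma$, and $\delta(mc)=\gamma$ for all $c\in C$.
\item[(b)] Suppose that $w\in N$ commutes with $m$ modulo $C$, and let $m'$ be $mw^3$ or $m^{-1}w^3$. Then $w\in S_\gamma$, and $m'$ is a non-cube with $\delta(m')=\gamma$.
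\end{itemize}
\end{lemma}
\proof
(a) If $x^{-3}m\in C$ for some $x\in H$, then $x^3\in N$ and so $x\in N$, which is excluded. As $C$ is convex, we get $\|x^{-3}m\|>\|c\|$ for all $x\in H$ and $c\in C$. Hence also $\|x^{-3}mc\|=\|x^{-3}m\|$, and the three assertions follow.

(b) By (a) and~(\ref{eq:equiv}) we have $\gamma^w=\delta(m^w)=\gamma$. A cube root $y$ of $m'$ in $N/C$ would commute with $w$, and then $(yw^{-1})^{\pm1}$ would be a cube root of $m$. So $m'$ is a non-cube.

By Lemma~\ref{lem:sharp}, $m$ has a cube root $x$ in the ordered group $S_\gamma/H^\gamma$. In this group $w$ commutes with $m$, hence with $x$, and so $m'=(x^{\pm1}w)^3$. This shows that $\delta(m')\leq\delta(m)$. Modulo $C$ the element $m$ equals $m'(w^{-1})^3$ or $m'^{-1}w^3$, respectively. The same argument applied to $m'$, together with (a), gives the opposite inequality.
\qed

Consider the following relations among seven elements $m,s_1,s_2,t,w_1,w_2,w$, where $i$ runs over $\{1,2\}$:
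\begin{align}
[m,w_i]=[m,w]&=1, \label{eq:r1}\\
m^{s_i}&=mw_i^3, \label{eq:r2}\\
m^t&=m^{-1}w^3, \label{eq:r3}\\
[s_1,s_2]&=t^2. \label{eq:r4}
\end{align}
Thus $t$ inverts $m$ up to a cube, while the last relation makes $t$ act trivially on any component whose class is fixed by $s_1$, $s_2$ and $t$.

\begin{prop}\label{prop:force}
If elements of $N/C$ satisfy the relations~(\ref{eq:r1})--(\ref{eq:r4}), then $m$ is a cube in $N/C$.
\end{prop}
\proof
Lift the seven elements to $N$, suppose that $m$ is a non-cube, and put $\gamma=\delta(m)$. By Lemma~\ref{lem:inv} the elements $m$, $w_1$, $w_2$ and $w$ lie in $S_\gamma$. The same lemma and~(\ref{eq:equiv}) give
$$\gamma^{s_i}=\delta(m^{s_i})=\delta(mw_i^3)=\gamma,\qquad \gamma^t=\delta(m^t)=\delta(m^{-1}w^3)=\gamma.$$
So all seven elements lie in $S_\gamma$. Because $C\subseteq H_\gamma$, their images in $Q_\gamma$ satisfy the relations. From~(\ref{eq:r4}) we get $\chi(t)^2=1$, hence $\chi(t)=1$.

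Let $h=x\<\eps\>$ be the cube root of $m$ in $Q_\gamma^\sharp$ provided by Lemma~\ref{lem:sharp}, and let $r=\chi(x)$. The element $h$ commutes with $w$, so~(\ref{eq:r3}) reads $(h^t)^3=(h^{-1}w)^3$. Roots are unique, and therefore
$$w=hh^t=x\<\eps\>\,x^t\<\eps\>=xx^t\<(r+1)\eps\>.$$
Here we used $\chi(t)=1$ and $\chi(x^t)=r$. As $w$ and $xx^t$ lie in $Q_\gamma$, we conclude that $(1+r)\eps\in A_\gamma$. We also know that $(1+r+r^2)\eps\in A_\gamma$, so $r^2\eps\in A_\gamma$. But multiplication by $r$ is an automorphism of $A_\gamma$. Hence $\eps\in A_\gamma$, which contradicts Lemma~\ref{lem:sharp}.
\qed

\subsection{Quotients and spherical completeness}\label{section:quot}

We turn to the construction of extensions. Let $G$ be an ordered group all of whose convex subgroups are normal. In this section the letters $C$, $D$ and $E$ denote convex subgroups of $G$. Suppose that each quotient $G/C$ carries a second group order $<_C$, subject to one condition:

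\bigskip
(A)\quad If $G/C$, with the order induced from $G$, has a smallest non-trivial convex subgroup, then the two orders agree on this subgroup.
\bigskip

No compatibility between the orders $<_C$ for different $C$ is required.

Call $C$ a \emph{limit} if $C\neq1$ and $C$ is the union of the convex subgroups properly contained in it. Call an element $f$ of the Cartesian product $\prod_C G/C$ \emph{regular} if for each limit $C$ there are $C'\subsetneq C$ and $g\in G$ such that
\begin{equation}\label{eq:reg}
f(D)=gD\quad\mbox{whenever } C'\subseteq D\subseteq C.
\end{equation}
The regular elements form a group $H$, which contains $G$ by way of $g\mapsto(gC)_C$.

\begin{lemma}\label{lem:top}
For each $f\neq1$ in $H$ there is a largest $C$ with $f(C)\neq1$.
\end{lemma}
\proof
Let $C$ be the union of all $D$ with $f(D)\neq1$, and suppose that $f(C)=1$. Then $C$ is a limit. Choose $C'$ and $g$ as in~(\ref{eq:reg}), and note that $g\in C$. By the definition of $C$, some $D$ with $f(D)\neq1$ contains both $C'$ and $g$. But then $f(D)=gD=1$.
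\qed

We call this $C$ the \emph{level} of $f$, and declare $f$ to be positive if $f(C)>_C1$. This makes $H$ an ordered group. An element $g\in G$ of class $\gamma$ has level $G_\gamma$, and its image in $G/G_\gamma$ lies in the smallest non-trivial convex subgroup $G^\gamma/G_\gamma$. So by (A) the group $H$ is an extension of $G$.

\begin{prop}\label{prop:assemble}
If each $(G/C,<_C)$ is spherically complete, then so is $H$. If each $(G/C,<_C)$ is a Hahn group, then so is $H$.
\end{prop}
\proof
Let $H[C]$ be the convex subgroup of all $f\in H$ with $f(D)=1$ for $D\supsetneq C$. Evaluation at $C$ is an order-preserving homomorphism $H[C]\to(G/C,<_C)$. It is onto, because for $g\in G$ the element with $f(D)=gD$ for $D\subseteq C$ and $f(D)=1$ otherwise is regular. Consequently, if $f$ has level $C$, then $H^{\|f\|}$ is the inverse image of the convex subgroup of $(G/C,<_C)$ generated by $f(C)$. In particular every component of $H$ is a component of some $(G/C,<_C)$. So the second assertion follows from the first.

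Let $(B_i)$ be a chain of balls in $H$, say $B_i=f_iH^{\gamma_i}$, and let $C_i$ be the level of the elements of class $\gamma_i$. If $C_j\subsetneq C_i$, then $H[C_j]\subsetneq H^{\gamma_i}$ and hence $B_j\subseteq B_i$.

Suppose first that there is a smallest $C$ among the $C_i$. The balls with $C_i=C$ lie in one coset of $H[C]$. After a left translation they are the inverse images of a chain of balls in $(G/C,<_C)$, so they have a common point. The other balls contain them.

Now suppose that there is no smallest $C_i$, and let $C=\bigcap_iC_i$. For $D\supsetneq C$ choose $i$ with $C_i\subsetneq D$ and put $f(D)=f_i(D)$. This does not depend on $i$, since all elements of $B_i$ have the same value at $D$. For $D\subseteq C$ put $f(D)=1$.

The element $f$ is regular. Indeed, at a limit $E\subseteq C$ we can take $g=1$. For a limit $E\supsetneq C$, choose $i$ with $C_i\subsetneq E$. There is a convex subgroup strictly between $C_i$ and $E$, and $f$ agrees with the regular element $f_i$ at all $D\supsetneq C_i$. So~(\ref{eq:reg}) holds at $E$.

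Finally, given $i$, choose $j$ with $C_j\subsetneq C_i$. Then $f_j\in B_i$ and $f_j^{-1}f\in H[C_j]\subseteq H^{\gamma_i}$. Hence $f\in B_i$.
\qed

\section{Results}\label{section:results}

We can now state the two theorems announced in the introduction. The first one shows that Hahn's theorem has no analogue for arbitrary ordered groups, even if one gives up the real components and the given order.

\begin{theorem}\label{thm:no}
There is a finitely generated soluble ordered group $G$ with the following properties.
\begin{enumerate}
\item The convex subgroups of $G$ form a central series
$$G=G_0>G_1>G_2>\dots>G_\omega=\bigcap_{i<\omega}G_i>1$$
with infinite cyclic factors.
\item Every homomorphism of abstract groups from $G$ to a spherically complete ordered group is trivial on $G_\omega$. In particular none of them is injective.
\end{enumerate}
Furthermore, the free group of rank two has an order for which it has no spherically complete extension.
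\end{theorem}

The second theorem describes what does carry over from the abelian case.

\begin{theorem}\label{thm:yes}
Let $G$ be an ordered group.
\begin{enumerate}
\item If $G$ is nilpotent of class $c$, then it has an extension which is a Hahn group and is nilpotent of class $c$.
\item In any case $G$ has an extension all of whose components are $\R$.
\end{enumerate}
\end{theorem}

The series in Theorem~\ref{thm:no} cannot be shortened. An ordered group with finitely many classes is itself spherically complete. If the non-trivial convex subgroups form a descending sequence $(G_i)_{i<\omega}$, then they are normal, and the inverse limit of the groups $G/G_i$ is a spherically complete extension.

Unlike in Hahn's theorem, the extension in Theorem~\ref{thm:yes}(1) will in general have more Archimedean classes than $G$. An example of class two below shows that this is unavoidable. That example and Theorem~\ref{thm:yes}(2) are elementary and may be known; they are included to delimit the main results.

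We do not know whether all metabelian, or all locally nilpotent, ordered groups have spherically complete extensions. Metabelian ones do have divisible extensions (\cite{Blu:03}). Our counterexample has non-trivial centre, so it is not a growth order group in the sense of~\cite{Bag:24a}, and the embedding problem for those groups is not decided here.

The proofs occupy the rest of the paper, one family of groups at a time.

\paragraph{The soluble group $G$.}

Let $B$ be the set $\Z^3$ with the product
$$(i,j,l)(i',j',l')=(i+i',\,j+j',\,l+l'+2ij').$$
This is a torsion-free nilpotent group. It is generated by $s_1=(1,0,0)$, $s_2=(0,1,0)$ and $t=(0,0,1)$, which satisfy $[s_1,s_2]=t^2$. Let $\Lambda=\Z[B]$ be its group ring. The character $(i,j,l)\mapsto(-1)^l$ extends to a ring homomorphism $\pi:\Lambda\to\Z/3\Z$, with $\pi(s_1)=\pi(s_2)=1$ and $\pi(t)=-1$. The group $B$ acts by right multiplication on the additive group
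$$P=\{(p,q)\in\Lambda\times\Lambda : \pi(p)=\pi(q)\},$$
and we put $K=B\ltimes P$.

Let $U$ and $V$ be free abelian groups with bases $(u_x)_{x\in\Lambda}$ and $(v_y)_{y\in\Lambda}$. Let $\beta:U\times V\to\Z$ be the bilinear map with $\beta(u_x,v_y)=0$ if $\pi(x)=\pi(y)$, and $\beta(u_x,v_y)=1$ otherwise. Let $T$ be the set $U\times V\times\Z$ with the product
$$(u,v,l)(u',v',l')=(u+u',\,v+v',\,l+l'+\beta(u,v')).$$
In this group $z=(0,0,1)$ is central and of infinite order, and
\begin{equation}\label{eq:comm}
[u_x,v_y]=\begin{cases}1&\mbox{if }\pi(x)=\pi(y),\\ z&\mbox{if }\pi(x)\neq\pi(y).\end{cases}
\end{equation}
Let the element $b\cdot(p,q)$ of $K$ act by
$$u_x\mapsto u_{xb+p},\qquad v_y\mapsto v_{yb+q},\qquad z\mapsto z.$$
This preserves $\beta$, because $\pi(xb+p)-\pi(yb+q)=\pm(\pi(x)-\pi(y))$. So $K$ acts on $T$ from the right by automorphisms, and we define
$$G=K\ltimes T.$$
The group $G$ is soluble, and $z$ is central in it. We single out the following elements of $P$:
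$$m=(3,0),\qquad k=(1,1),\qquad w_i=(s_i-1,0),\qquad w=(1+t,0).$$

The right ideal of $\Lambda$ generated by $3$, $s_1-1$, $s_2-1$ and $1+t$ is the kernel of $\pi$, since modulo this right ideal every element of $B$ is congruent to $1$ or $-1$. As $(p,q)=(p-q,0)+(q,q)$, the elements $m,k,w_1,w_2,w$ generate $P$ as a $B$-module. Furthermore $P$ permutes the $u_x$ transitively, and likewise the $v_y$. Hence $G$ is generated by these five elements together with $s_1,s_2,t,u_0$ and $v_0$.

\paragraph{The order on $G$.}

Let $Z$ be the subgroup generated by $z$. We claim that $G/Z$ is residually torsion-free nilpotent. The group $B\ltimes\Lambda$ acts faithfully on $\Lambda$ by the maps $x\mapsto xb+p$, and hence on $U$. Put $W=(B\ltimes\Lambda)\ltimes U$. Then $G/Z$ embeds in $W\times W$, so it is enough to prove the claim for $W$.

Let $\mathfrak a$ be the augmentation ideal of $\Q[B]$. Jennings (\cite{Jen:55}) proved that $\bigcap_j\mathfrak a^j=0$ for every finitely generated torsion-free nilpotent group. The space $X_j=\Q[B]/\mathfrak a^j$ is finite-dimensional, and $B\ltimes\Lambda$ acts on it by the affine maps $x\mapsto xb+p$. Call a finite-dimensional rational module \emph{unipotent} if it has an invariant flag with trivial action on the factors. The affine functions on $X_j$ form a unipotent module. The space of polynomial functions on $X_j$ of degree at most $j$ is a quotient of its $j$-th tensor power, so this space and its dual $Y_j$ are unipotent as well.

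Sending $u_x$ to evaluation at the image of $x$ defines an equivariant homomorphism $U\to Y_j$. Thus $W$ acts on $Y_j$ by affine maps, with $U$ acting by translations. The image of $W$ is isomorphic to a group of rational unitriangular matrices, so it is torsion-free nilpotent.

Given finitely many distinct elements of $\Lambda$, for large $j$ their images in $X_j$ are distinct, and by interpolation the evaluations at these points are linearly independent in $Y_j$. So each non-trivial element of $U$ acts non-trivially on some $Y_j$. An element of $W\setminus U$ moves some $x\in\Lambda$, and for large $j$ its linear part moves the evaluation at $x$. The claim follows.

Consequently the isolators of the terms of the lower central series of $G/Z$ have trivial intersection. They form a central series whose factors are free abelian of finite rank, because $G$ is finitely generated. The series is infinite, as $U$ is not finitely generated. Refine it to a series with infinite cyclic factors, pull it back to $G$, and put $G_\omega=Z$. Ordering $G$ lexicographically along this central series gives part (1) of Theorem~\ref{thm:no}.

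\paragraph{The ordered images of $G$.}

We first show that $m$ cannot acquire a cube root unless $z$ is killed. Only the centre-by-metabelian subgroup generated by $m$, $k$, $u_0$ and $v_0$ is involved. That such groups can obstruct the adjunction of roots is Bludov's discovery (\cite{Blu:05}).

\begin{lemma}\label{lem:noroot}
If a homomorphism from $G$ to an orderable group maps $m$ to a cube, then it maps $z$ to $1$.
\end{lemma}
\proof
We use the same letters for the images, and suppose that $h^3=m$. Since $m$ commutes with $k$ and $v_0$, so does $h$, by Lemma~\ref{lem:basic}(d). Hence $(hk^{-1})^3=mk^{-3}$. In $G$ the element $mk^{-3}=(0,-3)$ commutes with $u_0$. Therefore $hk^{-1}$ commutes with $u_0$, and $u_0^h=u_0^k=u_1$. Now~(\ref{eq:comm}) yields
$$z=[u_1,v_0]=[u_0^h,v_0^h]=[u_0,v_0]^h=1.$$
\qed

On the other hand, the relations~(\ref{eq:r1})--(\ref{eq:r4}) hold in $G$. The first holds because $P$ is abelian, and the last holds in $B$. In additive notation the other two are
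$$(3s_i,0)=(3,0)+3(s_i-1,0),\qquad (3t,0)=-(3,0)+3(1+t,0).$$
So by Proposition~\ref{prop:force} with $C=1$, every homomorphism from $G$ to a spherically complete ordered group maps $m$ to a cube. By Lemma~\ref{lem:noroot} it is trivial on $Z=G_\omega$. This is part (2) of Theorem~\ref{thm:no}.

\paragraph{The free group of rank two.}

Every countable ordered group embeds in an ordered group with two generators (\cite{Neu:60}). So $G$ embeds in an ordered group $F/R$, where $F$ is free of rank two. Free groups are orderable. Restrict any order of $F$ to $R$, and combine it lexicographically with the order of $F/R$. This gives an order on $F$ in which $R$ is convex.

Suppose that $H$ is a spherically complete extension of $F$ for this order. The convex hull $C$ of $R$ in $H$ is a convex subgroup. Its normalizer $N$ contains $F$, and $C\cap F=R$. Hence $G$ embeds in the ordered group $N/C$. By Proposition~\ref{prop:force} the element $m$ is a cube in $N/C$, which contradicts Lemma~\ref{lem:noroot}. Theorem~\ref{thm:no} is proved.

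\paragraph{The nilpotent groups.}

We recall why, in a nilpotent ordered group, the convex subgroups are normal and the components are central. Suppose that $x$ moves the class $\gamma$ of $g$. Replacing $x$ by $x^{-1}$ if necessary, we have $\gamma^x>\gamma$. Then $[g,x]$ has class $\gamma^x$, which is again moved upwards by $x$. If instead $x$ fixes $\gamma$ and $\chi(x)\neq1$, then $[g,x]$ has class $\gamma$. In both cases no iterated commutator $[g,x,\dots,x]$ is trivial, which is absurd.

Now let $G$ be a nilpotent ordered group of class $c\geq1$. Its Mal'cev completion is a divisible torsion-free nilpotent group of the same class, and the order of $G$ extends to it (see~\cite{Kok-Kop:74}). So we may assume that $G$ is divisible. Let $\kappa=\max(|G|,2^{\aleph_0})$, and order $X=\bigoplus_{\alpha<\kappa}\R$ as in Lemma~\ref{lem:asc}. Order $G^*=X\times G$ lexicographically, with $G$ convex. We show that each quotient of $G^*$ by a convex subgroup $C$ has an order $<_C$ which satisfies (A) and makes it a Hahn group.

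If $C\supseteq G$, then $G^*/C$ is a quotient of $X$ by a convex subgroup, and the induced order will do.

Otherwise $G^*/C=X\times L$, where $L=G/C$ is non-trivial. Let $L_1$ be the smallest non-trivial convex subgroup of $L$ if there is one, and $L_1=1$ if not. Then $L_1$ is central, divisible and Archimedean. The group $L/L_1$ is divisible, torsion-free and nilpotent, so its upper central factors are rational vector spaces. Hence $1=L_0\leq L_1$ can be continued to a continuous ascending central series $(L_\alpha)_{\alpha\leq\lambda}$ of $L$ whose further factors are isomorphic to $\Q$.

Embed each factor $L_{\alpha+1}/L_\alpha$ in $\R$, preserving the order when $\alpha=0$. Choose a rational subspace $X_\alpha$ of $\R$ complementary to the image. Since $|\lambda|\leq\kappa$, a comparison of dimensions over $\Q$ gives an isomorphism of abstract groups
$$X\cong X\oplus\bigoplus_{\alpha<\lambda}X_\alpha.$$
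Under this isomorphism the subgroups $(\bigoplus_{\beta<\alpha}X_\beta)\times L_\alpha$ form the initial part of an ascending central series of $X\times L$ with factors $X_\alpha\oplus L_{\alpha+1}/L_\alpha=\R$. We continue the series through the remaining copy of $X$, again with factors $\R$. Lemma~\ref{lem:asc} provides a Hahn order $<_C$, and it agrees with the original order on $L_1$.

By Proposition~\ref{prop:assemble}, $G^*$ has an extension $H$ which is a Hahn group. It is a subgroup of a Cartesian product of quotients of $G^*$, so it is nilpotent of class $c$. This proves Theorem~\ref{thm:yes}(1).

\paragraph{A group of class two that needs new classes.}

Let $M$ be the free abelian group with basis $x_1,z_1,x_2,z_2,\dots$ and $e$, written multiplicatively. Define automorphisms $a$ and $b$ of $M$ by
$$z_i^a=z_ie,\qquad x_i^b=x_iz_iz_{i+1}^{-1},$$
each of them fixing the remaining basis elements. They commute, so we can form $G=\Z^2\ltimes M$, where $\Z^2$ has basis $a,b$. The commutator subgroup is generated by the central elements $e$ and $z_iz_{i+1}^{-1}$, so $G$ has class two. Order $G$ lexicographically, with
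$$\|a\|>\|b\|>\|x_1\|>\|z_1\|>\|x_2\|>\|z_2\|>\dots>\|e\|.$$

Suppose that $H$ is a spherically complete extension of $G$ with no further classes. This chain of classes has no non-trivial automorphisms, so all convex subgroups of $H$ are normal. The intersection $C$ of the subgroups $H^{\|x_i\|}$ is the component of $\|e\|$. The elements $a$, $b$ and $z_1$ commute with $e$, so they centralize $C$ by Lemma~\ref{lem:basic}(b).

Put $y_i=x_1\cdots x_i$, and let $y$ be a common point of the balls $y_iH^{\|x_{i+1}\|}$. We have $y_i^a=y_i$ and $y_i^b=y_iz_1z_{i+1}^{-1}$. So $y^a\equiv y$ and $y^b\equiv yz_1$ modulo every $H^{\|x_{i+1}\|}$. This means that $y^a=yc_1$ and $y^b=yz_1c_2$ with $c_1,c_2\in C$. Then
$$y^{ab}=yz_1c_2c_1\quad\mbox{and}\quad y^{ba}=yc_1z_1ec_2.$$
Since $ab=ba$ we obtain $e=1$, a contradiction.

\paragraph{Arbitrary groups and real components.}

Let $G$ be any ordered group, and take a copy $\R_\gamma\supseteq A_\gamma$ of $\R$ for each $\gamma\in\Gamma(G)$. By Lemma~\ref{lem:basic}(b), conjugation by $g$ maps $A_\gamma$ to $A_{\gamma^g}$ by a positive scalar, so it extends to a map $\R_\gamma\to\R_{\gamma^g}$. In this way $G$ acts on $Y=\bigoplus_\gamma\R_\gamma$, and $G^\gamma$ acts trivially on $\R_\beta$ for all $\beta\geq\gamma$. Put $G^+=G\ltimes Y$. On the subgroup $J_\gamma=G^\gamma\ltimes\bigoplus_{\beta\leq\gamma}\R_\beta$ we have the homomorphism
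$$\varphi_\gamma:J_\gamma\to\R\times\R,\qquad (g,y)\mapsto(\bar g+y_\gamma,\ \bar g),$$
where $\bar g$ is the image of $g$ in $A_\gamma$. Its kernel consists of $1$ and the elements of the $J_\beta$ with $\beta<\gamma$. So each non-trivial element of $G^+$ lies in $J_\gamma\setminus\ker\varphi_\gamma$ for exactly one $\gamma$. Call it positive if its image under $\varphi_\gamma$ is lexicographically positive.

Products of positive elements are positive, and positivity is preserved under conjugation by $G$. It is also preserved under conjugation by $\R_\beta$, because $\R_\beta$ centralizes $J_\gamma$ if $\beta>\gamma$, and lies in $J_\gamma$ otherwise. Thus $G^+$ is an extension of $G$. If $g\in G$ has class $\gamma$, then the first coordinate of $\varphi_\gamma$ identifies the component of its class in $G^+$ with $\R$.

Let $H$ be the union of the chain $G\subseteq G^+\subseteq G^{++}\subseteq\cdots$. Every component of $H$ contains an ordered copy of $\R$, so it equals $\R$ by Lemma~\ref{lem:basic}(b). This establishes Theorem~\ref{thm:yes}(2), the last remaining assertion.

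\end{document}
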